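\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tot}{\operatorname{Tot}}

\title{A short proof of the GW/$\mathrm{DT}_4$ correspondence for local $\PP^2$}
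\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cao's formula for the $\DT_4$ invariants of one dimensional stable sheaves on
$\Tot_{\PP^2}(\OO(-1)\oplus\OO(-2))$, and hence of the Cao--Maulik--Toda conjecture for this 4-fold.
We localize with respect to a single $\CC^*$. The fixed components that matter are products of projective spaces,
each contributes $(-1)^d$ in degree $d$, and the cycle lemma counts them. We also recover Cao's formula for the descendent invariants.
\end{abstract}
\maketitle

\subsection{Background}
Klemm--Pandharipande \cite{KP} extracted \textit{Gopakumar--Vafa} type invariants from the Gromov--Witten theory of a Calabi--Yau 4-fold.
According to a conjecture of Cao--Maulik--Toda \cite{CMT}, those of genus zero are the primary $\DT_4$ invariants of one dimensional stable sheaves, that is,
\begin{equation}\label{eq:CMT}
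\GW_{0,\beta}(\gamma)=\sum_{k\mid\beta}\frac1{k^2}\,\langle\tau_0(\gamma)\rangle^{\DT_4}_{\beta/k}.
\end{equation}
A companion conjecture of Cao--Toda \cite{CT} relates those of genus one to descendent invariants.
Cao \cite{Cao2} recently computed both kinds of $\DT_4$ invariants, in every degree, for
\[
\pi\colon X=\Tot_{\PP^2}\bigl(\OO(-1)\oplus\OO(-2)\bigr)\to\PP^2 .
\]
We know of no other proof of his formulas. The later work of Karpov--Thimm \cite{KT} treats the parallel correspondence for stable pairs.

\subsection{Main result}
We reprove the two formulas of \cite{Cao2}. Throughout, the orientation is that of \cite[Eqn.~(0.1)]{Cao1},
$H$ is the class of a line in $\PP^2$, and $\mu$ is the M\"obius function.

\begin{theorem}\label{thm:primary}
For all $d\geqslant1$,
\[
\langle\tau_0(\pi^*H^2)\rangle_d^{\DT_4}=\frac1{2d^2}\sum_{k\mid d}\mu(k)(-1)^{d/k}\binom{2d/k}{d/k}.
\]
Consequently $X$ satisfies \eqref{eq:CMT} in every degree.
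\end{theorem}

Let $\cA_d$ be the set of $a=(a_0,\ldots,a_{d-1})\in\ZZ^d$ such that
\begin{equation}\label{eq:Ad}
\sum_{i=0}^{d-1}(a_i+1)=1,\qquad
m_i:=a_{i+1}-a_i+1\geqslant0\ \ (0\leqslant i<d-1),\qquad
\sum_{i=j}^{d-1}(a_i+1)\leqslant0\ \ (0<j<d).
\end{equation}

\begin{theorem}\label{thm:descendent}
For all $d\geqslant1$,
\[
\langle\tau_1(\pi^*H)\rangle_d^{\DT_4}=(-1)^{d+1}\sum_{a\in\cA_d}
\left(2\sum_{r=1}^{d-1}\sum_{i=0}^{r-1}(a_i+1)-\frac12\sum_{i=0}^{d-1}(a_i+1)^2-(d-1)\right).
\]
\end{theorem}

Cao also evaluated the second formula by computer and found agreement with \cite{CT} for $d\leqslant100$.
That numerical check does not depend on how the formula is proved. We neither repeat nor extend it.

\subsection{Outline of the proof}
The primary invariant is $-\int_Mh\cdot e(V)$, for a divisor class $h$ and a vector bundle $V$ on a smooth moduli space $M$ of sheaves on $\PP^2$.
We let $\CC^*$ scale one coordinate of $\PP^2$. This action has a whole pencil of invariant lines, so every fixed sheaf meets some invariant line in finite length.
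The restriction is a pair of graded vector spaces, and they determine the character of $V-TM$ (Lemma~\ref{lem:line}).
It follows that only chains of line bundles on $\PP^1$ contribute.
These form one product of projective spaces for each $a\in\cA_d$, and each product contributes a sign (Proposition~\ref{prop:sign}).
Finally we count $\cA_d$ by closing its sequences up into cycles (Proposition~\ref{prop:count}).

\subsection{Related work}
The idea of comparing $V$ with $TM$ along an invariant line, and of discarding a fixed component when the fixed part of $V$ has too large a rank, is due to Cao \cite{Cao2}.
The stability test in \S\ref{sec:chains} and the character \eqref{eq:character} also appear there.
Cao uses the two dimensional torus, for which the line cannot be moved off the support.
His proof therefore goes through derived fibers and a norm identity, obtained by $K$-theoretic localization on the line.
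It then classifies two families of isolated fixed points, adds their contributions in pairs, matches $\cA_d$ with orbits of break divisors, and applies a theorem of Konvalinka--Reineke--Tewari \cite{KRT}.
Our proof of Theorem~\ref{thm:primary} needs none of these steps.
The larger torus, and with it Cao's fixed points, enters only for Theorem~\ref{thm:descendent}.

The description of $\CC^*$-fixed Higgs bundles as chains goes back to Hitchin and Simpson \cite{Hi,Si}, see \cite{RS} for $\PP^1$.
Their degree sequences were related to loop quivers by Reineke \cite[\S7]{Re}, so the value of $|\cA_d|$ is known.
Our count is a direct use of the cycle lemma \cite{Ra} and roots of unity, two devices also found in \cite{Re,KRT}.

\section{GW and $\DT_4$ invariants of local $\PP^2$}

\subsection{GW invariants}
By \cite[Prop.~2]{KP}, the genus zero invariants of $X$ are
\begin{equation}\label{eq:GW}
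\GW_{0,d}(\pi^*H^2)=\frac{(-1)^d}{2d^2}\binom{2d}{d}.
\end{equation}
Multiplied by $d^2$, equation \eqref{eq:CMT} reads $d^2\,\GW_{0,d}=\sum_{r\mid d}r^2\langle\tau_0\rangle_r^{\DT_4}$.
By M\"obius inversion, it is therefore equivalent to the formula in Theorem~\ref{thm:primary}.

\subsection{$\DT_4$ invariants}
Let $M$ be the moduli space of one dimensional stable sheaves $F$ on $\PP^2$ of degree $d$ with $\chi(F)=1$.
It is a smooth projective variety \cite{LP}. Let $\FF$ be the universal sheaf, normalized by a trivialization of $\det R\pi_{M*}\FF$, where $\pi_M$ is the projection to $M$.
As $\chi(F)=1$, no scalar other than $1$ preserves this trivialization. So $\FF$ is unique up to unique isomorphism, and in particular $\mathrm{GL}_3$-equivariant.

Stability and Serre duality give $\Hom(F,F)=\CC$, $\Ext^2(F,F)=0$, and $\Ext^i(F,F(-1))=0$ for $i\ne1$.
Hence the spaces $V_F=\Ext^1(F,F(-1))$ form a vector bundle $V$ on $M$, and
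\begin{equation}\label{eq:VT}
V_F-T_FM=\chi(F,F)-\chi(F,F(-1))-1
\end{equation}
as virtual representations of the stabilizer of $F$.

By \cite[Prop.~3.1]{CMT}, pushforward along the zero section $\iota$ identifies $M$ with the corresponding moduli space on $X$, and the $\DT_4$ virtual class is $\pm e(V)\cap[M]$.
The orientation of \cite{Cao1}, applied to $X=\Tot(K_Y)$ with $Y=\Tot_{\PP^2}\OO(-1)$, selects the sign $(-1)^{2d-1}$. Thus, by definition,
\begin{equation}\label{eq:def}
\langle\tau_j(\gamma)\rangle_d^{\DT_4}=-\int_M\tau_j(\gamma)\cdot e(V),\qquad
\tau_j(\gamma)=\pi_{M*}\bigl(\gamma\cdot\ch_{3+j}(\iota_*\FF)\bigr).
\end{equation}

Let $h$ be the pullback of the hyperplane class under the support map $M\to|\OO_{\PP^2}(d)|$.
For a line $L\subset\PP^2$, put $\lambda=c_1\bigl(R\pi_{M*}(\FF\otimes^{\mathbb L}\OO_L)\bigr)$.

\begin{lemma}\label{lem:insertions}
We have $\tau_0(\pi^*H^2)=h$ and $\tau_1(\pi^*H)=\lambda+h/2$.
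\end{lemma}
\begin{proof}
Note that $\ch_0(\FF)=0$ and $\ch_1(\FF)=dH+h$. Grothendieck--Riemann--Roch for $\iota$ gives
$\ch(\iota_*\FF)=\iota_*\bigl(\ch(\FF)(1+\frac32H+\cdots)\bigr)$.
So the two classes are $h$ and $\pi_{M*}(H\ch_2(\FF))+\frac32h$.
Since $\ch(\OO_L)\operatorname{td}(\PP^2)=H+H^2$, the same theorem for $\pi_M$ gives $\lambda=\pi_{M*}(H\ch_2(\FF))+h$.
\end{proof}

\section{Proof of Theorem \ref{thm:primary}}

\subsection{Restriction to a general invariant line}
Let $\CC^*$ act so that the coordinates $x,y,z\in H^0(\OO_{\PP^2}(1))$ have characters $1,t,1$, and put $s=c_1(t)$.
It fixes the point $q=[0:1:0]$ and every point of the line $\ell=\{y=0\}$. The localization formula \cite{AB} reads
\begin{equation}\label{eq:loc}
\int_Mh\cdot e(V)=\sum_B\int_B h\cdot e(V^{\fix})\,\frac{e(V^{\mathrm{mov}})}{e(N_{B/M})}.
\end{equation}
Here $B$ runs over the components of $M^{\CC^*}$, and $V^{\fix}$, $V^{\mathrm{mov}}$ are the fixed and moving parts of $V|_B$.

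The support of $F\in B$ has an equation $y^bg(x,z)=0$, so it consists of $b$ copies of $\ell$ and $d-b$ lines through $q$.
The integer $b$ depends only on $B$, and the natural lift of $h$ satisfies $h|_F=-bs$.

Given $F$, choose a line $L$ through $q$ which is not in its support.
After a linear change of $x,z$, we have $L=\{z=0\}$. Then $G=F|_L$ is supported at $p=L\cap\ell$ and $q$.
Its stalks $W=G_p$ and $W'=G_q$ are finite dimensional representations of $\CC^*$, and
\[
W=0\iff b=0,\qquad W'=0\iff b=d.
\]

\begin{lemma}\label{lem:line}
We have $V_F-T_FM=(1-t^{-1})\,W^\vee W+(1-t)\,W'^\vee W'-1$.
\end{lemma}
\begin{proof}
By purity, $0\to F(-1)\xrightarrow{z}F\to G\to0$ is exact, and it is equivariant. So \eqref{eq:VT} equals $\chi(F,G)-1=\chi_L(G,G)-1$.
The coordinate $\eta=y/x$ of $L$ at $p$ has character $t$. The resolution
\[
0\to tW\otimes\CC[\eta]\xrightarrow{\,1\otimes\eta-\eta\otimes1\,}W\otimes\CC[\eta]\to W\to0
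\]
gives $\chi_L(G_p,G_p)=(1-t^{-1})W^\vee W$. At $q$, use the coordinate $x/y$ instead.
\end{proof}

Taking constant terms, we get
\begin{equation}\label{eq:rank}
\rk V^{\fix}-\dim B=Q(W)+Q(W')-1,\qquad
Q\Bigl(\sum_ir_it^i\Bigr):=\sum_i(r_i^2-r_ir_{i+1})=\frac12\sum_i(r_i-r_{i+1})^2.
\end{equation}
A nonzero representation has $Q\geqslant1$, with equality exactly when it is a \textit{string} $t^j+t^{j+1}+\cdots+t^{j'}$.
Thus $e(V^{\fix})$ is an ordinary cohomology class on $B$ of complex degree at least $\dim B$.
If its degree is larger, it vanishes. If $b=0$, then $h|_B$ is an ordinary class too, and $h\cdot e(V^{\fix})=0$.
So only components with $b>0$ and $\rk V^{\fix}=\dim B$ contribute to \eqref{eq:loc}. We call them \textit{relevant}.
By \eqref{eq:rank}, $F$ lies in a relevant component if and only if $W'=0$ and $W$ is a string.

\subsection{The relevant components}\label{sec:chains}
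Projection from $q$ makes $\rho\colon\PP^2\setminus\{q\}\to\ell$ the total space of $\OO_\ell(1)$.
A pure sheaf $F$ of degree $d$ whose support misses $q$ is therefore the same as a rank $d$ bundle $E=\rho_*F$ with a map $\phi\colon E\to E(1)$, given by multiplication by $y$ (cf.~\cite{BNR}).
In the equivariant case, $F$ is recovered from the exact sequence
\begin{equation}\label{eq:spectral}
0\to t\,\rho^*E(-1)\xrightarrow{\,y-\phi\,}\rho^*E\to F\to0.
\end{equation}

\begin{proposition}\label{prop:chains}
The relevant components are indexed by $a\in\cA_d$, and are $B_a\cong\prod_{i=0}^{d-2}\PP^{m_i}$.
\end{proposition}
\begin{proof}
Let $F$ be fixed with $W'=0$. Then $E$ is the sum of its weight subbundles, $\phi$ raises weights by one, and $W=E|_p$.
So $W$ is a string exactly when $(E,\phi)$ is a chain
\[
E=E_0\oplus\cdots\oplus E_{d-1},\qquad E_i=\OO_\ell(a_i),\qquad
\phi_i\in\Hom(E_i,E_{i+1}(1))=H^0(\OO_\ell(m_i)),
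\]
with the $E_i$ of consecutive weights. Conversely, every chain defines an equivariant sheaf.

A stable chain is indecomposable, so all $\phi_i\ne0$ and all $m_i\geqslant0$.
When all $\phi_i\neq0$, the map $\phi$ is generically a single Jordan block.
The nonzero saturated subsheaves of $F$ are then the $E_j\oplus\cdots\oplus E_{d-1}$.
Given $\chi(F)=\sum_i(a_i+1)=1$, stability thus says that $\sum_{i\geqslant j}(a_i+1)<(d-j)/d$ for $0<j<d$.
This is the last condition in \eqref{eq:Ad}.

For $a\in\cA_d$, let $B_a=\prod_i\PP\bigl(H^0(\OO_\ell(m_i))\bigr)$, with hyperplane bundles $\OO_i(1)$. The line bundles
\begin{equation}\label{eq:family}
\OO_\ell(a_i)\boxtimes\bigl(\OO_0(1)\otimes\cdots\otimes\OO_{i-1}(1)\bigr)
\end{equation}
and the tautological maps $\phi_i$ form a family of stable chains over $B_a$.
We obtain a morphism from $\bigsqcup_aB_a$ onto the union of the relevant components.
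It is injective, because the filtration by saturated subsheaves recovers the $E_i$, and the $\phi_i$ up to scalars.
The target is smooth, and $\cA_d$ is finite (see \S\ref{sec:count}), so this bijection is an isomorphism.
\end{proof}

\subsection{The contribution of a relevant component}

\begin{proposition}\label{prop:sign}
Each $B_a$ contributes $(-1)^{d+1}$ to \eqref{eq:loc}.
\end{proposition}
\begin{proof}
Applying $R\Hom(-,F(-1))$ to \eqref{eq:spectral} gives an exact triangle
\[
R\Gamma(\ell,E^\vee\otimes E(-1))\to t^{-1}R\Gamma(\ell,E^\vee\otimes E)\to V_F,
\]
and likewise in families. The fixed part of the first term is $R\Gamma(\OO_\ell(-1))^{\oplus d}=0$.
That of the second is $\bigoplus_iR\Gamma(E_i^\vee\otimes E_{i+1})$, where $E_i^\vee\otimes E_{i+1}$ has degree $m_i-1$.
For the family \eqref{eq:family}, this gives
\[
V^{\fix}=\bigoplus_i\OO_i(1)^{\oplus m_i},\qquad\text{so}\qquad\int_{B_a}e(V^{\fix})=1.
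\]
As $e(V^{\fix})$ is the class of a point, the other factors in \eqref{eq:loc} may be evaluated at any $F\in B_a$.
For a string $W$ of length $d$, Lemma~\ref{lem:line} gives
\begin{equation}\label{eq:character}
V_F-T_FM=(1-t^{-d})(1+t+\cdots+t^{d-1})-1=\sum_{j=1}^{d-1}t^j-\sum_{j=1}^{d}t^{-j}.
\end{equation}
Its Euler class is $(-1)^d/(ds)$. It remains to multiply by $h|_F=-ds$.
\end{proof}

\subsection{Counting the components}\label{sec:count}

\begin{proposition}\label{prop:count}
We have $\displaystyle|\cA_d|=\frac{(-1)^d}{2d^2}\sum_{k\mid d}\mu(k)(-1)^{d/k}\binom{2d/k}{d/k}$.
\end{proposition}
\begin{proof}
Read indices modulo $d$. Let $\cC_d$ be the set of $a\in\ZZ^d$ with $\sum_i(a_i+1)=1$ and $m_i=a_{i+1}-a_i+1\geqslant0$ for all $d$ indices $i$.
Then $\cA_d\subset\cC_d$: this is clear for $d=1$, and for $d>1$ the conditions \eqref{eq:Ad} force $a_0\geqslant0>a_{d-1}$.

An element of $\cC_d$ lies in $\cA_d$ if and only if its partial sums $S_r=\sum_{i<r}(a_i+1)$, $1\leqslant r\leqslant d$, are positive.
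As $S_d=1$, the rotation of $a$ starting at $a_j$ has this property if and only if $j$ is the last index at which $S_0,\ldots,S_{d-1}$ attains its minimum.
So exactly one of the $d$ rotations lies in $\cA_d$ (this is the cycle lemma), and $|\cC_d|=d\,|\cA_d|$.

For any $a\in\ZZ^d$, we have $\sum_{i=0}^{d-1}m_i=d$ and $\sum_{i=0}^{d-1}i\,m_i=da_0-\sum_ia_i+\binom d2$.
Hence $a\mapsto m$ identifies $\cC_d$ with the set of $m\in\ZZ_{\geqslant0}^d$ satisfying $\sum_im_i=d$ and $\sum_ii\,m_i\equiv\binom d2-1\pmod d$. Therefore
\[
|\cC_d|=\frac1d\sum_{\zeta^d=1}\zeta^{1-\binom d2}\,[w^d]\prod_{i=0}^{d-1}\frac1{1-\zeta^iw}.
\]
If $\zeta$ has order $k$ and $r=d/k$, then $\prod_i(1-\zeta^iw)=(1-w^k)^r$.
Comparing leading coefficients gives $\zeta^{\binom d2}=(-1)^{d+r}$.
Also $[w^d](1-w^k)^{-r}=\binom{2r-1}{r}=\frac12\binom{2r}{r}$.
The roots of unity of order $k$ add up to $\mu(k)$, and the formula follows.
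\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
By \eqref{eq:def}, Lemma~\ref{lem:insertions} and Propositions~\ref{prop:chains} and~\ref{prop:sign}, the invariant is $(-1)^d|\cA_d|$.
Proposition~\ref{prop:count} gives the formula, and \eqref{eq:GW} then gives \eqref{eq:CMT}.
\end{proof}

\section{Proof of Theorem \ref{thm:descendent}}

The class $\tau=\lambda+h/2$ need not have weight zero on the components with $b=0$. We reach them through the symmetry $x\leftrightarrow y$.
Let $\TT=(\CC^*)^2$ act so that $x,y,z$ have characters $u,t,1$. Put $s'=c_1(u)$ and $n=t/u$, and fix $L=\{z=0\}$.
The natural lifts of $\tau$ and $V$ are compatible with the exchange of $x$ and $y$.
For $a\in\cA_d$, let $F_a\in B_a$ be the chain with $\phi_i=x^{m_i}$, and let $F_a'$ be its image under the exchange.

\begin{lemma}\label{lem:torus}
Only the points $F_a$ and $F_a'$ contribute to the $\TT$-localization of $\int_M\tau\cdot e(V)$.
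If $\tau|_{F_a}=\alpha s+\beta s'$, the two together contribute $(-1)^d(\alpha-\beta)/d$.
\end{lemma}
\begin{proof}
On a component $B$ of $M^{\TT}$, the equation of the support is a constant monomial $f$. Suppose first that $z\mid f$.
Contract the Atiyah class of $\FF$ \cite[\S10.1]{HL} with $\partial_z\in H^0(T_{\PP^2}(-1))$ to get an invariant section $\theta$ of $V$.
Up to sign, $x\,\theta(F)\in\Ext^1(F,F)$ is the deformation of $F$ along the vector field $x\partial_z$.
This deformation moves the support, since $x\partial_zf\notin\CC f$. So $\theta$ vanishes nowhere on $B$, and $e(V|_B)=0$.

If $z\nmid f$, the proof of Lemma~\ref{lem:line} applies with $n$ in place of $t$.
So \eqref{eq:rank} holds with $Q=\frac12\sum_\nu(r_\nu-r_{n\nu})^2$, where $r_\nu$ is the multiplicity of the character $\nu$ of $\TT$.
Thus $B$ contributes only if one of $W,W'$ is zero and the other has the form $\nu(1+n+\cdots+n^{d-1})$. By symmetry, assume $W'=0$.
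Setting $u=1$ shows that $F$ lies in some $B_a$. The $\TT$-fixed points of $B_a$ are the chains of monomials $\phi_i=x^{m_i-j_i}z^{j_i}$, so they are isolated.
For such a chain, the characters of $E_{i+1}|_p$ and $E_i|_p$ have ratio $nu^{j_i}$. Hence $W$ has the required form exactly when $F=F_a$.

By \eqref{eq:character} with $n$ in place of $t$, the point $F_a$ contributes $(-1)^d(\alpha s+\beta s')/\bigl(d(s-s')\bigr)$.
The point $F_a'$ contributes the same expression with $s$ and $s'$ exchanged. Adding the two proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descendent}]
To find $\alpha-\beta$, evaluate all weights at $(s,s')=(1,-1)$. Write $c_i=a_i+1$.
Then $E_i|_p$ has weight $\kappa+2i$ for some constant $\kappa$, and the coordinate $z/x$ on $\ell$ has weight $1$.
The monomial basis of $H^0(E_i)$ or $H^1(E_i)$ shows that $\det R\Gamma(E_i)$ has weight $c_i(\kappa+2i+a_i/2)$.
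These weights add up to zero by the normalization of $\FF$. Since $\sum_ic_i=1$, we get
\[
\kappa=-2\sum_ii\,c_i-\frac12\sum_ic_i^2+\frac12 .
\]
At $F_a$, the class $\lambda$ has weight $\sum_i(\kappa+2i)=d(\kappa+d-1)$, and $h$ has weight $-d$.
Using $\sum_{r=1}^{d-1}\sum_{i<r}c_i=d-1-\sum_ii\,c_i$, we obtain
\[
\frac{\alpha-\beta}{d}=\kappa+d-\frac32=2\sum_{r=1}^{d-1}\sum_{i=0}^{r-1}c_i-\frac12\sum_{i=0}^{d-1}c_i^2-(d-1).
\]
The theorem now follows from Lemmata~\ref{lem:insertions} and~\ref{lem:torus} and the sign in \eqref{eq:def}.
\end{proof}

\begin{thebibliography}{Cao2}

\bibitem[AB]{AB} M.~F.~Atiyah and R.~Bott, \textit{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem[BNR]{BNR} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \textit{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem[Cao1]{Cao1} Y.~Cao, \textit{Genus zero Gopakumar--Vafa type invariants for Calabi--Yau 4-folds II: Fano 3-folds}, Commun. Contemp. Math. 22 (2020), arXiv:1801.06130.

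\bibitem[Cao2]{Cao2} Y.~Cao, \textit{A proof of GW/$\mathrm{DT}_4$ conjecture on local projective plane}, arXiv:2610.06024.

\bibitem[CMT]{CMT} Y.~Cao, D.~Maulik and Y.~Toda, \textit{Genus zero Gopakumar--Vafa type invariants for Calabi--Yau 4-folds}, Adv. Math. 338 (2018), 41--92.

\bibitem[CT]{CT} Y.~Cao and Y.~Toda, \textit{Gopakumar--Vafa type invariants on Calabi--Yau 4-folds via descendent insertions}, Comm. Math. Phys. 383 (2021), arXiv:2003.00787.

\bibitem[Hi]{Hi} N.~J.~Hitchin, \textit{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \textit{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KT]{KT} I.~Karpov and F.~Thimm, \textit{Universal curve counting in Calabi--Yau 4-folds}, arXiv:2611.02717.

\bibitem[KP]{KP} A.~Klemm and R.~Pandharipande, \textit{Enumerative geometry of Calabi--Yau 4-folds}, Comm. Math. Phys. 281 (2008), 621--653.

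\bibitem[KRT]{KRT} M.~Konvalinka, M.~Reineke and V.~Tewari, \textit{Divisors on complete multigraphs and Donaldson--Thomas invariants of loop quivers}, arXiv:2111.07071.

\bibitem[LP]{LP} J.~Le Potier, \textit{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.

\bibitem[Ra]{Ra} G.~N.~Raney, \textit{Functional composition patterns and power series reversion}, Trans. Amer. Math. Soc. 94 (1960), 441--451.

\bibitem[RS]{RS} S.~Rayan and E.~Sundbo, \textit{Twisted argyle quivers and Higgs bundles}, arXiv:1803.04531.

\bibitem[Re]{Re} M.~Reineke, \textit{Degenerate cohomological Hall algebra and quantized Donaldson--Thomas invariants for $m$-loop quivers}, Doc. Math. 17 (2012), arXiv:1102.3978.

\bibitem[Si]{Si} C.~T.~Simpson, \textit{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\end{thebibliography}

\end{document}
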